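\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FML}{\mathsf{FML}}
\newcommand{\PFML}{\mathsf{PFML}}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf General magnification by shifting and adding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atserias and M\"uller showed that weak formula lower bounds for approximating a sparse problem in $\NP$ magnify to fixed-polynomial formula lower bounds for $\NP$. We give a short proof of their theorem with the same parameters. It repeats one operation: add to a string a random cyclic shift of itself. This roughly doubles small Hamming distances at the cost of a factor four in formula size. The proof is self-contained and needs no error-correcting codes, finite field constructions or tail bounds.
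\end{abstract}

\section{Introduction}

{\em Formulas} are built from variables with $\neg$ and binary $\wedge,\vee$, and their {\em size} counts all gates, leaves included. A promise problem is in $\FML[s]$ if at every large enough length $n$ some formula of size $\le s(n)$ accepts its YES instances and rejects its NO instances. It is in $\PFML[s]$ if at every large enough length $n$ some random formula, always of size $\le s(n)$, accepts each YES instance with probability $1$ and each NO instance with probability $\le 1/4$.

For $Q\subseteq\{0,1\}^*$ let $Q_n:=Q\cap\{0,1\}^n$, and call $Q$ {\em $q$-sparse} if $|Q_n|\le q(n)$ for all large enough $n$. The promise problem $n^{-\epsilon}$-$Q$ has as YES instances the strings in $Q$. Its NO instances of length $n$ are the $x$ with $d_H(x,y)\ge n^{-\epsilon}\cdot n$ for all $y\in Q_n$, where $d_H$ is Hamming distance. Logarithms are to base 2.

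\subsection{General magnification}

A magnification theorem derives a strong lower bound from one that looks far weaker. Oliveira and Santhanam~\cite{os} coined the term and proved such theorems for specific problems, among them an approximation version of the Minimum Circuit Size Problem. Chen, Jin and Williams~\cite{sparse,sharp} found versions that hold for every sufficiently sparse problem in $\NP$. The main result of Atserias and M\"uller combines this generality with approximation.

\begin{theorem}[{\cite[Theorem~9]{am}}]\label{thm:intro}
Let $\epsilon>0$ be real and let $Q\in\NP$ be $2^{n^{o(1)}}$-sparse. Each of the following implies that $\NP\not\subseteq\FML[n^c]$ for all $c\in\N$:
\begin{enumerate}\itemsep=0pt
\item[(a)] $n^{-\epsilon}\text{-}Q\notin\FML[n^{1+2\epsilon+o(1)}]$;
\item[(b)] $n^{-\epsilon}\text{-}Q\notin\PFML[n^{2\epsilon+o(1)}]$.
\end{enumerate}
\end{theorem}

The case $\epsilon=1$ goes back to \cite{sparse,sharp}, with two-sided error in (b).

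\subsection{Fingerprints}

These results are proved by hashing the input to a short fingerprint. The fingerprints of members of $Q$ form a problem in $\NP$, the {\em kernel}. If $\NP$ has small formulas, then composing a formula for the kernel with the hash solves $n^{-\epsilon}$-$Q$.

The difficulty lies in the hash. It must separate strings at relative distance $\ge n^{-\epsilon}$, and its bits must have formulas of size about $n^{2\epsilon}$. Its seed must also be short, because the seed is part of the input to the kernel. The hash in \cite{sparse} uses good codes and expander walks. The simpler one in \cite{am} samples columns of a sparse matrix, called a {\em distinguisher}. That matrix is built by choosing pairwise independent positions with the help of a finite field, and encoding the bits found there by a Reed--Solomon code concatenated with a Hadamard code.

\subsection{This work}

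We replace this construction by the following loop on an $n$-bit string $x$:
\begin{quote}
Pick a random $a\in\Z_n$ and output bit $a$ of $x$. Then add to $x$, modulo 2, its cyclic shift by $a$. Repeat.
\end{quote}
If two strings have relative distance $\rho$, then one round later their expected relative distance is $2\rho(1-\rho)$. So a distance of $n^{-\epsilon}$ becomes constant, in expectation, at some point within $\epsilon\log n$ rounds. Each round multiplies formula size by about 4, and $4^{\epsilon\log n}=n^{2\epsilon}$.

Section~\ref{sec:hash} makes this precise in one lemma. Section~\ref{sec:mag} deduces Theorem~\ref{thm:intro}, in the stronger quantitative form of \cite[Theorem~24]{am}. That deduction follows the kernel argument of \cite{am}, which builds on \cite{os,sparse,sharp}; the simplification is in the hash.

The ideas behind the hash come from other areas. Its bits are iterated discrete derivatives, as in the Reed--Muller test of Alon et al.~\cite{akklr}. Inequality~\eqref{eq:growth} below, with the choice of $j$ that follows it, is an analogue for $\Z_n$ of a lemma of Bhattacharyya et al.~\cite[Lemma~8]{bkssz}, proved there by inclusion--exclusion for random affine subspaces. Handling an unknown density by trying all powers of two is familiar from \cite{vv,nn}, and also occurs in a second construction in \cite[Section~3.4]{am}. Thorup~\cite{thorup} gave very simple random parities that detect any nonzero string, though without a bound on their weight. Our contribution is the observation that iterated derivatives alone suffice for magnification. We do not use any of the cited results in the proofs.

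\section{Shifting and adding}\label{sec:hash}

We index the bits of $x\in\{0,1\}^n$ by the integers modulo $n$ and write them as $x(i)$, $i\in\Z_n$. Random variables are set in boldface.

\begin{definition}\label{df:hash}
Let $n,t\ge1$ and $u=(u_0,\ldots,u_{t-1})\in\Z_n^t$. For $x\in\{0,1\}^n$ define $n$-bit strings $x_0,\ldots,x_{t-1}$ by
\[
x_0:=x,\qquad x_{j+1}(i):=x_j(i)\oplus x_j(i+u_j).
\]
The {\em hash of $x$ with seed $u$} is the $t$-bit string
\[
h_u(x):=x_0(u_0)\;x_1(u_1)\cdots x_{t-1}(u_{t-1}).
\]
\end{definition}

Clearly, $h_u(x)$ is computable from $x$ and $u$ in polynomial time.

\begin{lemma}\label{lem:hash}
Let $n,t\ge1$.
\begin{enumerate}\itemsep=0pt
\item[(a)] For fixed $u\in\Z_n^t$, every bit of $h_u(x)$ is computed from $x$ by a formula of size $\le4^t$.
\item[(b)] If $x,y\in\{0,1\}^n$ satisfy $d_H(x,y)\ge2^{-t}n$, and $\rv u$ is uniform in $\Z_n^t$, then
\[
\Pr[h_{\rv u}(x)\ne h_{\rv u}(y)]\ge1/8.
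\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Writing $F\oplus G$ as $(F\wedge\neg G)\vee(\neg F\wedge G)$ gives formulas of size $s_j$ for the bits of $x_j$, where $s_0=1$ and $s_{j+1}=4s_j+5$. So $s_j=(8\cdot4^j-5)/3\le4^t$ for $j<t$.

(b): Let $z:=x\oplus y$. The hash is linear modulo 2, so it suffices to find a bit of $h_{\rv u}(z)$ that is $1$ with probability $\ge1/8$. Let $\rv z_0,\ldots,\rv z_{t-1}$ be the strings that Definition~\ref{df:hash} produces from $z$ and $\rv u$, and let $\rv\rho_j$ be the fraction of 1s in $\rv z_j$. Write $\rho:=\rv\rho_0\ge2^{-t}$. A round at most doubles the number of 1s, so always $\rv\rho_j\le2^j\rho$.

Condition on $\rv u_0,\ldots,\rv u_{j-1}$. This fixes $\rv z_j$, and for every $i$ the bit $\rv z_j(i+\rv u_j)$ is $1$ with probability $\rv\rho_j$. Thus, in passing to $\rv z_{j+1}$, each 1 survives with probability $1-\rv\rho_j$ and each 0 becomes a 1 with probability $\rv\rho_j$. Removing the conditioning, we get
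\[
\Pr[\rv z_j(\rv u_j)=1]=\E[\rv\rho_j]
\quad\text{and}\quad
\E[\rv\rho_{j+1}]=\E[2\rv\rho_j(1-\rv\rho_j)]\ge2\,\E[\rv\rho_j]-2\cdot4^j\rho^2.
\]
The inequality says that $\E[\rv\rho_j]/2^j$ drops by at most $2^j\rho^2$ from $j$ to $j+1$. Summing these losses gives, for all $j<t$,
\begin{equation}\label{eq:growth}
\E[\rv\rho_j]\ge2^j\rho\cdot\big(1-(2^j-1)\rho\big).
\end{equation}
Take the least $j\ge0$ with $2^j\rho\ge1/4$. Then $j<t$, since $2^{t-1}\rho\ge1/2$. Moreover $(2^j-1)\rho\le1/2$: this is trivial for $j=0$, and otherwise follows from $2^{j-1}\rho<1/4$. By \eqref{eq:growth}, the bit $\rv z_j(\rv u_j)$ is $1$ with probability $\ge1/4\cdot1/2=1/8$.
\end{proof}

\section{General magnification}\label{sec:mag}

\subsection{The kernel}

Fix a problem $Q\in\NP$ and an integer $d\ge1$.

\begin{definition}\label{df:kernel}
Let $n\ge2$ and $t,r\ge1$. For $x\in\{0,1\}^n$ and $U=(u^1,\ldots,u^r)\in(\Z_n^t)^r$, the {\em fingerprint} $k(x,U)$ is the binary string
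\[
\langle n,t,r,U\rangle\;h_{u^1}(x)\cdots h_{u^r}(x),
\]
where $\langle\cdot\rangle$ is a standard self-delimiting encoding with numbers in binary. The {\em kernel} $K$ is the set of all $k(y,U)$ with $y\in Q_n$ and $U\in(\Z_n^t)^r$, for all such $n,t,r$ with $n\le r^d$.
\end{definition}

The length of $k(x,U)$ is at least $r$ and at most $O(rt\log n)$. Once $n,t,r,U$ are fixed, this length is fixed too, and each bit of $k(x,U)$ is a constant or a bit of some $h_{u^i}(x)$.

\begin{lemma}\label{lem:kernel}
$K\in\NP$. Further, if $x\in\{0,1\}^n$ satisfies $d_H(x,y)\ge2^{-t}n$ for all $y\in Q_n$, and $\rv U$ is uniform in $(\Z_n^t)^r$, then
\[
\Pr[k(x,\rv U)\in K]\le|Q_n|\cdot(7/8)^r.
\]
\end{lemma}

\begin{proof}
To verify membership in $K$, check that the input has the format of a fingerprint and that $n\le r^d$. Then guess $y\in\{0,1\}^n$ with a witness for $y\in Q$, and check that $k(y,U)$ equals the input. The input has length $\ge r\ge n^{1/d}$, so this takes polynomial time.

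If $k(x,\rv U)\in K$, then some $y\in Q_n$ has the same hash as $x$ under all $r$ seeds in $\rv U$. The seeds are independent, so by Lemma~\ref{lem:hash}~(b) a given $y$ does so with probability $\le(7/8)^r$. Now sum over $y\in Q_n$.
\end{proof}

\subsection{Small formulas}

The next theorem is \cite[Theorem~24]{am}, stated in the contrapositive.

\begin{theorem}\label{thm:main}
Let $c\ge1$ be an integer, let $\delta,\epsilon>0$ and $\gamma<\delta/c$ be reals, and let $Q\in\NP$ be $2^{n^\gamma}$-sparse. If $\NP\subseteq\FML[n^c]$, then both
\begin{enumerate}\itemsep=0pt
\item[(a)] $n^{-\epsilon}\text{-}Q\in\FML[n^{1+2\epsilon+\delta}]$, and
\item[(b)] $n^{-\epsilon}\text{-}Q\in\PFML[n^{2\epsilon+\delta}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Increasing $\gamma$ if necessary, assume $0<\gamma<\delta/c$. Let $K$ be the kernel for $Q$ and $d:=\lceil1/\gamma\rceil$. By Lemma~\ref{lem:kernel} and the assumption, $K\in\FML[n^c]$. For large $n$ set
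\[
t:=\lceil\epsilon\log n\rceil,\qquad r:=6\lceil n^\gamma\rceil+12.
\]
Then $n\le r^d$, $\;2^{-t}\le n^{-\epsilon}$ and $4^t\le4n^{2\epsilon}$.

For $U\in(\Z_n^t)^r$ the fingerprints $k(x,U)$ have a common length $m$ with $n^\gamma\le m\le O(n^\gamma\log^2n)$. Take a formula of size $\le m^c$ for $K$ on this length, and substitute for each leaf a formula that computes the corresponding bit of $k(x,U)$ from $x$. Hash bits cost $\le4^t$ gates by Lemma~\ref{lem:hash}~(a), and constants cost $4\le4^t$ gates. The resulting formula $F_U$ accepts $x$ if and only if $k(x,U)\in K$. As $\gamma c<\delta$, its size is at most
\[
m^c\cdot4^t\le O(n^{\gamma c+2\epsilon}\log^{2c}n)\le o(n^{2\epsilon+\delta}).
\]

(b): Every $F_U$ accepts all of $Q_n$, by the definition of $K$. Let $\rv U$ be uniform and let $x$ be a NO instance of length $n$. By Lemma~\ref{lem:kernel} and $(7/8)^6<1/2$,
\[
\Pr[F_{\rv U}(x)=1]\le2^{n^\gamma}\cdot2^{-r/6}\le1/4.
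\]

(a): The conjunction of $n$ independent copies of $F_{\rv U}$ has size $o(n^{1+2\epsilon+\delta})$ and accepts all of $Q_n$. It accepts a given NO instance with probability $\le4^{-n}$. There are at most $2^n$ NO instances of length $n$, so some realization rejects them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose $\NP\subseteq\FML[n^c]$ for some $c$; we may take $c\ge1$. For every $\delta>0$, Theorem~\ref{thm:main} applies to $Q$ with $\gamma:=\delta/(2c)$. So for every $\delta>0$ the least size of a formula for $n^{-\epsilon}$-$Q$ on length $n$ is eventually at most $n^{1+2\epsilon+\delta}$. In other words, this size is at most $n^{1+2\epsilon+o(1)}$. Likewise, the least size of a probabilistic formula is at most $n^{2\epsilon+o(1)}$. Hence neither (a) nor (b) of Theorem~\ref{thm:intro} holds.
\end{proof}

\paragraph{Discussion}
Lemma~\ref{lem:hash} takes the place of three components of the proof in \cite{am}: the pairwise independent matrices over finite fields (Example~13 there), the concatenated code (Lemma~14), and their composition, with its Chebyshev estimate and its reduction to lengths that are powers of two (Theorem~16). In exchange, a seed has $O(\log^2n)$ bits rather than $O(\log n)$, so we do not obtain a distinguisher with polynomially many columns. Magnification does not need one: the longer seeds add a factor $\log n$ to the length of a fingerprint, and the inequality $\gamma c<\delta$ absorbs it.

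\end{document}
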